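\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{asu}{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Estimating Causal Effects for Binary Outcomes over Long Time Windows Using Washout Weighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In micro-randomized trials, a binary outcome often records whether an event occurs within $\Delta$ decision points of a treatment. The per-decision inverse probability weighted estimator of the causal excursion effect is known to be consistent and asymptotically normal when $\Delta$ is fixed, but it fails when $\Delta$ is more than logarithmic in the amount of data. We determine when this failure can be avoided. Suppose that randomization probabilities are at most $p$ and that the influence of a treatment washes out after $m$ untreated decision points. We construct signed weights that give a root-$n$ consistent and asymptotically normal estimator for windows of any length when $(1-p)^m\ge 1/2$, and we prove that this threshold is exact. Beyond the threshold, a resampling estimator converges at a polynomial rate, which is minimax for long windows, logarithmic factor included. We also obtain the minimax rate when there is no washout. Finally, a single estimator that neither knows $m$ nor assumes washout attains all of these rates in probability. The upper bounds hold in finite samples, for any number of decision points, with effect moderators and history-dependent randomization.
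\end{abstract}

\section{Introduction}\label{sec:intro}

A micro-randomized trial (MRT) randomizes each of $n$ individuals between a prompt and no prompt at many decision points. Its usual target is the causal excursion effect: the effect of one prompt on an outcome defined over the next $\Delta$ decision points, when the later prompts in that window are withheld \citep{boruvka,qian}. The outcome is often the indicator that some event, such as opening an app, occurs in the window. Windows can be long. In the Sense2Stop trial discussed by \citet{bao}, $\Delta=120$.

The trial does not withhold the later prompts, so the data have to be reweighted. The estimator for marginal excursion effect (EMEE) of \citet{qian} uses a product of $\Delta-1$ inverse probability weights. \citet{bao}, extending an idea of \citet{precup}, stop this product at the first event. Their main theorem states that the resulting estimator, pd-EMEE, is consistent and asymptotically normal. Regression adjustment and optimal weighting can lower the variance further \citep{bao,shi,cheng}. This theory keeps $\Delta$ and the number $T$ of analyzed decision points fixed, and the restriction matters. If the randomization probability is a constant $p$, then with probability at least $1-nT(1-p)^{\Delta-1}$ the pd-EMEE equation is solved by a zero effect, whatever the true effect may be (Remark~\ref{rmk:fail}).

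Our main contribution is an extension of that theorem to arbitrary $\Delta$ and $T$, with optimal rates. The rates depend on the washout length $m$, the number of untreated decision points after which a prompt no longer influences events. The value $m=\infty$ imposes nothing and gives the model of \citet{bao}. Let $p$ be an upper bound on the randomization probabilities, and put
\begin{equation}\label{eq:notation}
q=1-p,\qquad \lambda=q^m,\qquad \kappa=\frac{1-\lambda}{\lambda},\qquad N=n\Big(1+\frac{T}{\Delta}\Big).
\end{equation}
Table~\ref{tab:rates} defines the rates $r_m$. In particular, under constant randomization, root-$n$ estimation uniformly over all windows is possible if and only if $(1-p)^m\ge1/2$. In that case Wald inference also remains valid for windows of any length. For point estimation, washout need not be assumed: one estimator has error of order $r_m$ for every $m$ for which washout happens to hold, and of order at most $r_\infty$ in all cases.

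\begin{table}[htbp]
\centering
\caption{Rates of estimation. The upper bounds hold for all $n$, $T$ and $\Delta$. The last column shows when we prove a matching lower bound under constant randomization.}\label{tab:rates}
\smallskip
\begin{tabular}{lll}
\toprule
Washout length & Rate $r_m$ & Minimax for\\
\midrule
$m<\infty$, $q^m\ge1/2$ & $n^{-1/2}$ & all $n,T,\Delta$\\
$m<\infty$, $q^m<1/2$ & $n^{-1/2}+N^{-1/(2\kappa)}\{\log(eN)\}^{-1/2}$ & $\Delta\ge\log^2(eN)$\\
$m=\infty$ (no washout) & $\min\big[1,\{n\min(1,Tq^\Delta)\}^{-1/2}\big]$ & all $n,T,\Delta$\\
\bottomrule
\end{tabular}
\end{table}

The idea is as follows. Under washout, an event that follows $m$ untreated decision points would also have occurred had all later prompts been withheld. Such an event is informative even when the window contains prompts. We weight each set of such events by the treatments it depends on and combine the sets by inclusion--exclusion. Although the sum has exponentially many terms, it stays in $[0,2]$ when $q^m\ge1/2$. When $q^m<1/2$, we use a resampling scheme that turns the dependent pattern of informative events into an exactly binomial count.

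The closest work outside the MRT literature concerns lossy population recovery, in which one estimates the probability that a binary string is zero from copies whose bits are erased independently \citep{dvir,moitra,de}. This is essentially our problem for $m=1$, $T=1$ and constant randomization. For that case the unbiased estimator is due to \citet{dvir}, and the threshold $1/2$ and the exponent are due to \citet{psw}; see also \citet{pw}. Our analytic lemmas refine the complex-analytic method of \citet{psw}, whose bounds differ by logarithmic factors. \citet{eriksson} sharpens such factors in the related unseen species problem. For $m>1$ one prompt erases a block of events and the blocks overlap, so the results for independent erasures do not apply. Finite washout is a standard assumption in switchback experiments \citep{bojinov}. To our knowledge it has not been used before to remove the dependence of excursion effect estimators on $\Delta$.

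Section~\ref{sec:def} gives the assumptions and the new identification formula. Sections~\ref{sec:wo}--\ref{sec:ad} present three estimators, and Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:num} is a numerical illustration, and Section~\ref{sec:disc} discusses what remains open. The proofs are in the Supplementary Materials.

\section{Definitions and Assumptions}\label{sec:def}

\subsection{Notation and MRT Data Structure}

The $n$ individuals are independent and identically distributed, and $\Pn$ denotes the average over them. Each is followed over the decision points $j=1,\dots,T+\Delta-1$. We observe $X_j$ before the binary treatment $A_j$, and $X_{T+\Delta}$ at the end. Overbars denote sequences, and $H_j=(\bar X_j,\bar A_{j-1})$ is the history. It includes an availability indicator $I_j$. The randomization probability $p_j=p_j(H_j)$ is known. It is zero if $I_j=0$ or if the trial has stopped randomizing.

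The sub-outcome $R_{j+1}\in\{0,1\}$ is a function of $X_{j+1}$, and we say that there is an \emph{event at $j$} if $R_{j+1}=1$. For $t\le T$, the window is $\cW_t=\{t,\dots,t+\Delta-1\}$ and the proximal outcome is $Y_{t,\Delta}=\max_{u\in\cW_t}R_{u+1}$.

\subsection{Potential Outcomes and Causal Excursion Effects}

Let $\cO$ be the collection of all potential outcomes $X_j(\bar a_{j-1})$ of an individual. For a vector $S_t$ of moderators computed from $H_t$, let
\[
\mu_{at}(S_t)=E\{Y_{t,\Delta}(\bar A_{t-1},a,\bar0_{\Delta-1})\mid S_t,I_t=1\},\qquad a=0,1.
\]
As in \citet{bao}, the target is the vector $\beta^*$ in the model
\begin{equation}\label{eq:model}
\log\{\mu_{1t}(S_t)/\mu_{0t}(S_t)\}=S_t^\top\beta^*,\qquad 1\le t\le T.
\end{equation}

\begin{asu}[Consistency and randomization]\label{a:rand}
For all $j$, $X_j=X_j(\bar A_{j-1})$ and $P(A_j=1\mid H_j,\cO)=p_j(H_j)$.
\end{asu}
\begin{asu}[Positivity]\label{a:pos}
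For all $j$, $p_j\le p<1$. For $t\le T$, $p_t\ge p_{\min}>0$ whenever $I_t=1$.
\end{asu}
\begin{asu}[Maximum property]\label{a:max}
$Y_{t,\Delta}(\bar a_{t+\Delta-1})=\max_{u\in\cW_t}R_{u+1}(\bar a_u)$.
\end{asu}
\begin{asu}[Regularity]\label{a:reg}
For a constant $M\ge2$, we have $\|S_t\|\le M$ and $\|\beta^*\|\le M$, and the eigenvalues of $T^{-1}\sum_tE\{I_t\mu_{0t}(S_t)S_tS_t^\top\}$ are at least $1/M$.
\end{asu}

Assumptions \ref{a:rand}--\ref{a:max} are the causal assumptions of \citet{bao}, with ignorability stated in the joint form that randomization guarantees. Assumption~\ref{a:reg} takes the place of their regularity conditions. Throughout, $c$ and $C$ are positive constants that may depend on $p$, $p_{\min}$, $M$ and a finite $m$. They never depend on $n$, $T$, $\Delta$ or the distribution of the data.

\subsection{Washout Property of the Sub-Outcomes}

We say that \emph{washout of length $m\ge1$} holds if, for all $t\le T$, all $u\in\cW_t$ with $u>t+m$ and all $\bar a_{u-m}$,
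\begin{equation}\label{eq:washout}
R_{u+1}(\bar a_{u-m},\bar0_m)=R_{u+1}(\bar a_t,\bar0_{u-t}).
\end{equation}
For example, \eqref{eq:washout} holds if each sub-outcome depends on the last $m$ treatments only. It allows arbitrary serial dependence among events and arbitrary unobserved differences between individuals. It also allows covariates and availability to depend on all earlier treatments.

For a given design and given moderators, let $\cP_m$ be the set of distributions that satisfy \eqref{eq:model}, Assumptions \ref{a:rand}--\ref{a:reg} and \eqref{eq:washout}. Then $\cP_1\subseteq\cP_2\subseteq\dots\subseteq\cP_\infty$. Condition \eqref{eq:washout} is empty when $m\ge\Delta-1$, so $\cP_\infty$ carries no washout assumption.

\subsection{Identification of Parameters}

Let $\cG_t=\sigma(\cO,\bar A_t)$ and $Y_t^*=Y_{t,\Delta}(\bar A_t,\bar0_{\Delta-1})$. Define
\[
D_j=\frac{1-A_j}{1-p_j},\qquad J_u=\{j:\max(t,u-m)<j\le u\},\qquad \Pi_u=\prod_{j\in J_u}D_j\qquad(u\in\cW_t).
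\]
Write $J_B=\bigcup_{u\in B}J_u$ for $B\subseteq\cW_t$. The \emph{washout-weighted outcome} is
\begin{equation}\label{eq:ytilde}
\tY_t=\sum_{\emptyset\ne B\subseteq\cW_t}(-1)^{|B|+1}\prod_{u\in B}R_{u+1}\prod_{j\in J_B}D_j .
\end{equation}
The per-decision weight of \citet{bao} is $W_t=\prod_{j=t+1}^{t+\Delta-1}D_j^{\ind(R_{t+1}=\dots=R_j=0)}$, with $0^0=1$.

\begin{thm}\label{thm:id}
Suppose that Assumptions \ref{a:rand}--\ref{a:max} and washout of length $m$ hold.
\begin{enumerate}
\item[(a)] $E(\tY_t\mid\cG_t)=Y_t^*$. If $m\ge\Delta-1$, then $\tY_t=W_tY_{t,\Delta}$.
\item[(b)] $\tY_t=1-F(t+\Delta-1)$, where $F(t)=1-R_{t+1}$ and, for $u>t$,
\begin{equation}\label{eq:rec}
F(u)=\begin{cases}F(u-1)&\text{if }R_{u+1}\Pi_u=0,\\[2pt]
\sum_{j\in J_u}(1-D_j)D_{j+1}\cdots D_u\,F(j-1)&\text{otherwise.}\end{cases}
\end{equation}
\item[(c)] If $q^m\ge1/2$, then $0\le\tY_t\le2$ and $E(\tY_t^2\mid\cG_t)\le q^{-m}Y_t^*$ for every $\Delta$.
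\end{enumerate}
\end{thm}

By (a), washout weighting contains per-decision weighting as a special case. By (b), it takes $O(m\Delta)$ operations per window. The second moment bound in (c) is the cost of weighting one sub-outcome by $m$ treatments. The corresponding bound for $W_tY_{t,\Delta}$ is $q^{-(\Delta-1)}Y_t^*$.

\section{wo-EMEE: An Estimator Using Washout Weights}\label{sec:wo}

Let $\exp\{g(H_t)^\top\alpha\}$ be a working model for the outcome, with $\|g(H_t)\|\le M$, and let $\hat\alpha$ be any statistic with $\|\hat\alpha\|\le M$. Define
\begin{equation}\label{eq:ee}
U(\alpha,\beta)=\frac1T\sum_{t=1}^T\omega_t\Big\{e^{-A_tS_t^\top\beta}\,\tY_t-e^{g(H_t)^\top\alpha}\Big\}S_t,\qquad \omega_t=I_t\frac{A_t-p_t}{p_t(1-p_t)},
\end{equation}
with $\omega_t=0$ if $I_t=0$. The wo-EMEE estimator $\hat\beta$ minimizes $\|\Pn U(\hat\alpha,\beta)\|$ over $\|\beta\|\le2M$. In contrast with pd-EMEE, the working model is not multiplied by a window weight. Put $\hat J=-\Pn\partial_\beta U(\hat\alpha,\hat\beta)$ and $\hat\Sigma=\Pn\{U(\hat\alpha,\hat\beta)U(\hat\alpha,\hat\beta)^\top\}$.

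\begin{thm}\label{thm:can}
Let $P\in\cP_m$ and use \eqref{eq:ytilde} with this $m$. Suppose either that $q^m\ge1/2$, in which case put $V=1$, or that $m=\infty$, in which case put $V=1+1/(Tq^\Delta)$.
\begin{enumerate}
\item[(a)] For all $n$, $T$ and $\Delta$, we have $E\|\hat\beta-\beta^*\|^2\le Cr_m^2$.
\item[(b)] Let $P$, $T$, $\Delta$ and the design vary arbitrarily with $n$, while $p$, $p_{\min}$, $M$ and the dimension of $\beta$ stay fixed. Let $\alpha_n$ be nonrandom with $\|\alpha_n\|\le M$, and let $\sigma_n^2$ be the smallest eigenvalue of $\Var\{U(\alpha_n,\beta^*)\}$. If $V^3/(n\sigma_n^4)\to0$ and $\|\hat\alpha-\alpha_n\|=o_p(\sigma_n)$, then for every fixed vector $x\ne0$,
\[
\frac{\sqrt n\,x^\top(\hat\beta-\beta^*)}{(x^\top\hat J^{-1}\hat\Sigma\hat J^{-1}x)^{1/2}}\ \xrightarrow{d}\ N(0,1).
\]
\end{enumerate}
\end{thm}

For fixed $P$, $T$ and $\Delta$, a convergent $\hat\alpha$ and a nonsingular variance, the case $m=\infty$ gives the conclusion of Theorem~1 of \citet{bao} for the estimator $\hat\beta$. As in their theorem, the working model may be wrong.

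\begin{rmk}\label{rmk:range}
\textit{(Range of window lengths.)} If $q^m\ge1/2$ and $\sigma_n$ is bounded away from zero, part (b) places no condition on $\Delta$ or $T$. If $m=\infty$ and $\sigma_n^2$ has its largest possible order $V$, the condition $V^3/(n\sigma_n^4)\to0$ reduces to $nTq^\Delta\to\infty$. By Theorem~\ref{thm:lower}(b), no estimator is uniformly consistent over $\cP_\infty$ without this.
\end{rmk}

\begin{rmk}\label{rmk:fail}
\textit{(Failure of pd-EMEE in long windows.)} Every term of the pd-EMEE estimating function contains the factor $W_t\{Y_{t,\Delta}-\exp(g(H_t)^\top\alpha+A_tS_t^\top\beta)\}$. If $Y_{t,\Delta}=0$ and $W_t>0$, then $A_{t+1}=\dots=A_{t+\Delta-1}=0$. When $p_j\equiv p$, the sample contains no such window with probability at least $1-nTq^{\Delta-1}$. On that event every term vanishes at $(\alpha,\beta)=(0,0)$. This happens for every distribution, including those in $\cP_1$.
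\end{rmk}

\section{wo-EMEE2: Handling Frequent Treatments Using Resampling}\label{sec:wo2}

Now let $m$ be finite with $\lambda=q^m<1/2$, so that $\kappa>1$. The outcome \eqref{eq:ytilde} is still unbiased, but it can be exponentially large in $\Delta$. We therefore trade variance for bias. The first step is to compute a count $Z_t$ for each window, using auxiliary random draws.

\begin{alg}[The count $Z_t$]\label{alg:count}\leavevmode
\begin{description}
\item[Step 1.] For $t-m<j\le t$, draw $A_j'$ from Bernoulli$(p)$. For $t<j<t+\Delta$, set $A_j'=1$ if $A_j=1$, and otherwise draw $A_j'$ from Bernoulli$\{(p-p_j)/(1-p_j)\}$. Call $u\in\cW_t$ \emph{visible} if $R_{u+1}=1$ and the current values $A'_{u-m+1},\dots,A'_u$ are all zero. Set $Z_t=0$ and $v=t+\Delta-1$.
\item[Step 2.] If no $u\le v$ is visible, stop. Otherwise let $u$ be the largest visible index with $u\le v$, and increase $Z_t$ by one.
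\item[Step 3.] Draw $l\in\{0,\dots,m-1\}$ with probabilities $\pi_l=pq^l/(1-\lambda)$ and set $v=u-l-1$. Redraw $A_j'$ from Bernoulli$(p)$ for $u-m<j\le v$. Return to Step 2.
\end{description}
\end{alg}

Step 3 makes the rest of the scan behave as if the event just counted had been hidden by a prompt. The local resampling is reminiscent of \citet{moser}. Lemma~\ref{lem:binom} shows that, given $\cG_t$, the count $Z_t$ is a mixture of Binomial$(K,\lambda)$ distributions, with $K=0$ if $Y_t^*=0$ and $K\ge1$ if $Y_t^*=1$.

The second step approximately inverts this thinning. Put $L=1+(\log N)/(2\kappa)$ and
\begin{equation}\label{eq:kernel}
\phi(j)=\frac1{2\pi i}\int_{\kappa-i\infty}^{\kappa+i\infty}\Big(\frac{w-1-2\kappa}{w+1}\Big)^{j}e^{L(w-1)}h(w)\,dw,\qquad
h(w)=\frac{8w(\kappa-w)}{(\kappa-1)(w-1)(w+1)^3}.
\end{equation}
These numbers are real by conjugate symmetry. The wo-EMEE2 estimator $\tilde\beta$ is defined as in Section~\ref{sec:wo}, with $\tY_t$ replaced by $1-E\{\phi(Z_t)\mid H_{t+\Delta}\}$. The expectation is over the auxiliary draws.

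\begin{thm}\label{thm:rate}
Let $m$ be finite with $q^m<1/2$. For all $n$, $T$, $\Delta$ and $P\in\cP_m$,
\[
\big(E\|\tilde\beta-\beta^*\|^2\big)^{1/2}\le C\bigg\{\frac1{\sqrt n}+\frac{N^{-1/(2\kappa)}}{\sqrt{\log(eN)}}\bigg\}=Cr_m .
\]
\end{thm}

Since $N\ge n$, the error is at most of order $n^{-1/(2\kappa)}$ however long the window is. A long enough trial restores the root-$n$ rate.

\section{ad-EMEE: Removing the Washout Assumption Using Adaptation}\label{sec:ad}

The two estimators above require $m$. We remove this requirement with the intersection rule of \citet{lepski} and \citet{gn}. Let $\mathcal M=\{1,\dots,\Delta-2\}\cup\{\infty\}$. For $m\in\mathcal M$, let $\hat\beta_m$ be the estimator of Theorem~\ref{thm:can} or Theorem~\ref{thm:rate}, whichever applies, and let $C_mr_m$ be the bound that the theorem gives for its root mean squared error over $\cP_m$. Fix $\eta\in(0,1)$. Let $\mathcal B_m$ be the closed ball with center $\hat\beta_m$ and radius $\tau_m$, where
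\[
\tau_m=2mC_mr_m/\sqrt\eta\quad(m<\infty),\qquad \tau_\infty=2C_\infty r_\infty/\sqrt\eta .
\]
Let $\hat m$ be the smallest $m\in\mathcal M$ for which $\bigcap_{m'\ge m}\mathcal B_{m'}$ is nonempty. The ad-EMEE estimator $\check\beta$ is the point of $\bigcap_{m'\ge\hat m}\mathcal B_{m'}$ closest to $\hat\beta_\infty$.

\begin{thm}\label{thm:adapt}
For all $n$, $T$ and $\Delta$, every $m\in\{1,2,\dots,\infty\}$ and every $P\in\cP_m$,
\[
P\big\{\|\check\beta-\beta^*\|\le C\eta^{-1/2}\min(r_m,r_\infty)\big\}\ge1-\eta .
\]
\end{thm}

The estimator $\check\beta$ does not depend on $m$, and the case $m=\infty$ uses only model \eqref{eq:model} and Assumptions \ref{a:rand}--\ref{a:reg}.

\section{Minimax Lower Bounds}\label{sec:lower}

Consider the fully marginal effect, $S_t=1$, in the design with $I_j=1$ and $p_j=p$ for all $j\le T+\Delta-1$. We call $\delta$ a \emph{lower bound for $\cP_m$} if every estimator $\hat\beta$, randomized or not, satisfies $\sup_{P\in\cP_m}P(|\hat\beta-\beta^*|\ge\delta)\ge1/4$.

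\begin{thm}\label{thm:lower}
In this design the following hold for all $n$, $T$ and $\Delta$.
\begin{enumerate}
\item[(a)] $cn^{-1/2}$ is a lower bound for every $\cP_m$.
\item[(b)] $cr_\infty$ is a lower bound for $\cP_\infty$.
\item[(c)] If $m$ is finite, $q^m<1/2$ and $\Delta\ge C\log(eN)$, then
\[
c\,\frac{N^{-1/(2\kappa)}}{\sqrt{\log(eN)}}\exp\Big\{-C\,\frac{\log^2(eN)}{\Delta}\Big\}
\]
is a lower bound for $\cP_m$.
\end{enumerate}
In particular, if $m$ is finite and $q^m<1/2$, then $cr_m$ is a lower bound for $\cP_m$ whenever $\Delta\ge\log^2(eN)$.
\end{thm}

Together with Theorems \ref{thm:can} and \ref{thm:rate}, this proves every entry of Table~\ref{tab:rates}. Taking $T=1$ and $\Delta$ large in (c) shows that the threshold $q^m=1/2$ cannot be lowered. Part (b) shows that some restriction such as washout is needed to escape the exponential cost in $\Delta$.

\section{Numerical Illustration}\label{sec:num}

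Suppose that the sub-outcomes are independent Bernoulli$(\varrho)$ variables unaffected by treatment, as in the relative efficiency calculation of \citet{bao}. Let $p_j\equiv p$, and choose $\varrho$ so that $P(Y_{t,\Delta}=1)=1/2$. For $m=1$, formula \eqref{eq:ytilde} gives $1-\tY_t=(1-R_{t+1})\prod_{j=t+1}^{t+\Delta-1}(1-D_jR_{j+1})$. Hence
\[
\Var(W_tY_{t,\Delta})=\varrho\sum_{j=0}^{\Delta-1}\Big(\frac{1-\varrho}{q}\Big)^j-\frac14,\qquad
\Var(\tY_t)=(1-\varrho)\Big(1-\varrho+\frac{\varrho p}{q}\Big)^{\Delta-1}-\frac14 .
\]
Table~\ref{tab:var} evaluates these formulas at $p=0.2$. The entries are variances of a single weighted outcome. At this $p$ the root-$n$ regime covers $m\le3$. At $p=0.6$, the value used in the Drink Less trial, $m=1$ gives $\kappa=3/2$ and the exponent $1/3$.

\begin{table}[htbp]
\centering
\caption{Exact variance of one weighted outcome when $p=0.2$.}\label{tab:var}
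\smallskip
\begin{tabular}{lcccc}
\toprule
 & $\Delta=3$ & $\Delta=10$ & $\Delta=30$ & $\Delta=120$\\
\midrule
Per-decision weighting & 0.364 & 1.22 & 41.3 & $5.05\times10^9$\\
Washout weighting, $m=1$ & 0.317 & 0.337 & 0.342 & 0.344\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

For an outcome that is a maximum of sub-outcomes, the difficulty of a long window is governed by $(1-p)^m$, the probability of an untreated stretch as long as the washout. This gives a design rule: keeping $p\le1-2^{-1/m}$ permits root-$n$ inference for every window length.

One range is not fully resolved, namely $q^m<1/2$ with $\Delta<\log^2(eN)$. If $\Delta/\log N\to\infty$, Theorems \ref{thm:rate} and \ref{thm:lower} still agree up to a factor $N^{o(1)}$. If $\Delta=o(\log N)$, then $r_\infty\le n^{-1/2}+N^{-1/2+o(1)}$, which agrees with Theorem~\ref{thm:lower}(a) up to such a factor. We have not determined the exponent when $\Delta$ is of exact order $\log N$.

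The lower bounds concern a design that keeps randomizing through every analyzed window. If randomization stops at $T$, the upper bounds still hold. In that case the last windows need little weighting, and model \eqref{eq:model} may permit extrapolation from them. We have assumed bounded covariates and have not optimized constants, so the radii in Section~\ref{sec:ad} are conservative. Theorem~\ref{thm:adapt} concerns point estimation, and the Wald intervals of Theorem~\ref{thm:can} require a valid choice of $m$.

\appendix
\numberwithin{equation}{section}
\section*{Supplementary Materials}

\section{Proof of Theorem \ref{thm:id}}

The history $H_{j+1}$ and the weight $D_j$ are $\cG_j$-measurable, and Assumption~\ref{a:rand} gives $E(D_j\mid\cG_{j-1})=1$. Hence, for any fixed set $J$ of indices larger than $t$,
\begin{equation}\label{eq:meanone}
E\Big(\prod_{j\in J}D_j\ \Big|\ \cG_t\Big)=1 .
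\end{equation}
Let $R^*_{u+1}=R_{u+1}(\bar A_t,\bar0_{u-t})$, which is $\cG_t$-measurable. We have
\begin{equation}\label{eq:clean}
R_{u+1}=R^*_{u+1}\quad\text{whenever $A_j=0$ for all $j\in J_u$.}
\end{equation}
This follows from consistency if $u\le t+m$, and from consistency and \eqref{eq:washout} otherwise.

\medskip\noindent\textbf{Part (a).} By \eqref{eq:clean}, replacing $R$ by $R^*$ changes no term of \eqref{eq:ytilde}. So \eqref{eq:meanone} gives
\[
E(\tY_t\mid\cG_t)=1-\prod_{u\in\cW_t}(1-R^*_{u+1})=Y_t^*.
\]
If $m\ge\Delta-1$, then $J_B=\{t+1,\dots,\max B\}$. Grouping the terms by $u=\max B$ gives
\[
\tY_t=\sum_{u\in\cW_t}R_{u+1}\prod_{v=t}^{u-1}(1-R_{v+1})\,D_{t+1}\cdots D_u=W_tY_{t,\Delta}.
\]

\noindent\textbf{Part (b).} Define $F(u)=\sum_{B\subseteq\{t,\dots,u\}}(-1)^{|B|}\prod_{v\in B}R_{v+1}\prod_{j\in J_B}D_j$. Then $F(t)=1-R_{t+1}$ and $\tY_t=1-F(t+\Delta-1)$. If $R_{u+1}\Pi_u=0$, all terms with $u\in B$ vanish, so $F(u)=F(u-1)$.

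Suppose that $u>t$ and $R_{u+1}=1$. Hold the $R$'s fixed and regard the $D$'s as indeterminates. Both $F(u)$ and the sum in \eqref{eq:rec} are multilinear, so it suffices to compare them when all $D_j\in\{0,1\}$. In that case $F(u)=\prod_{v=t}^u(1-R_{v+1}\Pi_v)$. If $\Pi_u=1$, both expressions are zero. Otherwise let $j$ be the largest index in $J_u$ with $D_j=0$. Then $j\in J_v$ for $j\le v\le u$, so $F(u)=F(j-1)$. The sum in \eqref{eq:rec} also equals $F(j-1)$, because all its other terms vanish.

\medskip\noindent\textbf{Part (c).} In the second case of \eqref{eq:rec}, $D_j\ge1$ for all $j\in J_u$. The coefficients of the $F(j-1)$ are therefore nonpositive, and their sum telescopes to $1-\Pi_u$. Thus
\begin{equation}\label{eq:contract}
|F(u)|\le(\Pi_u-1)\max_{t\le v<u}|F(v)| .
\end{equation}
Since $\Pi_u\le q^{-m}\le2$, induction gives $|F(u)|\le1$ for all $u$. Hence $0\le\tY_t\le2$.

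If $Y_t^*=0$, then $\tY_t=0$ by \eqref{eq:clean}. If $Y_t^*=1$, let $u$ be the largest index in $\cW_t$ with $R^*_{u+1}=1$. This index is $\cG_t$-measurable, and $1-\tY_t=F(u)$. We claim that $|F(u)|\le|1-\Pi_u|$. If $u=t$, both sides are zero. If $\Pi_u=0$, the right side is one. In the remaining case $R_{u+1}=1$ by \eqref{eq:clean}, and \eqref{eq:contract} applies. Using (a) and \eqref{eq:meanone},
\[
E(\tY_t^2\mid\cG_t)=1+E\{F(u)^2\mid\cG_t\}\le E(\Pi_u^2\mid\cG_t)\le q^{-m}.\tag*{\qed}
\]

\section{Proof of Theorem \ref{thm:can}}\label{app:can}

The first lemma applies to any weighted outcome, and we use it again for Theorem~\ref{thm:rate}.

\begin{lem}\label{lem:risk}
Let $P\in\cP_\infty$, and let $\tY_t$ in \eqref{eq:ee} be any function of $H_{t+\Delta}$. Suppose that, for some $b\ge0$ and $v\ge1$,
\begin{equation}\label{eq:bv}
|E(\tY_t\mid\cG_t)-Y_t^*|\le b\qquad\text{and}\qquad E\Big\|\frac1T\sum_tc_t\tY_t\Big\|^2\le v
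\end{equation}
for all $\cG_t$-measurable random vectors $c_t$, of any dimension, with $\|c_t\|\le1$. Then $E\|\hat\beta-\beta^*\|^2\le C(b^2+v/n)$. Moreover,
\begin{equation}\label{eq:unif}
E\sup\|(\Pn-E)U\|^2+E\sup\|(\Pn-E)\partial_\beta U\|^2\le Cv/n,\qquad E\sup\|\Pn\partial_\alpha U\|^2\le C/n,
\end{equation}
where the suprema are over $\|\alpha\|\le M$ and $\|\beta\|\le2M$.
\end{lem}

\begin{proof}
Expand $e^{-A_tS_t^\top\beta}$ in its power series. The part of $U$ that involves $\tY$ is $\sum_{r\ge0}\Xi_r[\beta^{\otimes r}]/r!$, where
\[
\Xi_r=\frac1T\sum_t\omega_t(-A_t)^r\,\tY_t\,S_t^{\otimes(r+1)} .
\]
Since $|\omega_t|\le C$, condition \eqref{eq:bv} gives $E\|(\Pn-E)\Xi_r\|^2\le CM^{2r+2}v/n$ in the Frobenius norm. By Minkowski's inequality, the supremum of the centered series has $L^2$ norm at most $C\sqrt{v/n}\sum_r(2M^2)^r/r!$. The same argument applies to its derivative. The part of $U$ that involves $\alpha$ has mean zero, because $E(\omega_t\mid H_t)=0$, and its expansion in $\alpha$ gives the bound $C/\sqrt n$ in the same way. This proves \eqref{eq:unif}.

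By Assumption~\ref{a:rand},
\[
E(\omega_te^{-A_tS_t^\top\beta}Y_t^*\mid H_t,\cO)=I_t\{e^{-S_t^\top\beta}Y_{t,\Delta}(\bar A_{t-1},1,\bar0)-Y_{t,\Delta}(\bar A_{t-1},0,\bar0)\}.
\]
Together with \eqref{eq:model} and \eqref{eq:bv}, this gives $\|EU(\alpha,\beta)-\Psi(\beta)\|\le Cb$, where
\[
\Psi(\beta)=\frac1T\sum_tE\big[I_t\mu_{0t}(S_t)\{e^{S_t^\top(\beta^*-\beta)}-1\}S_t\big].
\]
By Assumption~\ref{a:reg}, on $\|\beta\|\le2M$ the matrix $J(\beta)=-\partial_\beta\Psi(\beta)$ is symmetric, is $C$-Lipschitz and has eigenvalues in $[c,C]$. Since $\Psi(\beta^*)=0$, it follows that $\|\Psi(\beta)\|\ge c\|\beta-\beta^*\|$. Let $\Gamma=\sup\|\Pn U(\alpha,\beta)-\Psi(\beta)\|$. By the definition of $\hat\beta$,
\[
c\|\hat\beta-\beta^*\|\le\Gamma+\|\Pn U(\hat\alpha,\hat\beta)\|\le\Gamma+\|\Pn U(\hat\alpha,\beta^*)\|\le2\Gamma,
\]
and $E\Gamma^2\le C(b^2+v/n)$.
\end{proof}

\begin{lem}\label{lem:mom}
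In both cases of Theorem~\ref{thm:can}, $\bar Y=T^{-1}\sum_t\tY_t$ is an average of nonnegative terms, and $E\bar Y^r\le CV^{r-1}$ for $r\le4$.
\end{lem}

\begin{proof}
If $q^m\ge1/2$, use Theorem~\ref{thm:id}(c). For $m=\infty$ we use the energy argument of \citet{garsia}. Let $\xi_u$ be the sum of $\tY_t=W_tY_{t,\Delta}$ over the windows whose first event is at $u$. It is nonnegative and $\cG_u$-measurable. Put $G_u=\sum_{v\ge u}\xi_v$, so that $G_1=T\bar Y$ and $EG_1\le T$.

The windows with $t\le u$ that contribute to $G_u$ all have the same first event, say at $v$. Window $t$ contributes at most $q^{-(v-t)}$, and $0\le v-t\le\Delta-1$. So these windows contribute at most $q^{-(\Delta-1)}/p$ in total. Each window with $t>u$ contributes at most one in conditional mean, by Theorem~\ref{thm:id}(a). Thus
\[
E(G_u\mid\cG_u)\le\Lambda:=T+q^{-(\Delta-1)}/p\le CTV .
\]
Summing $G_v^r-G_{v+1}^r\le r\xi_vG_v^{r-1}$ over $v\ge u$ and using induction on $r$ gives
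\[
E(G_u^r\mid\cG_u)\le r!\,\Lambda^{r-1}E(G_u\mid\cG_u)\le r!\,\Lambda^r.
\]
Taking $u=1$ and the expectation of the first inequality proves the lemma.
\end{proof}

\noindent\textbf{Part (a).} By Theorem~\ref{thm:id}(a) and Lemma~\ref{lem:mom}, condition \eqref{eq:bv} holds with $b=0$ and $v=CV$. Also $\|\hat\beta-\beta^*\|\le3M$. So the mean squared error is at most $C\min(1,V/n)\le Cr_m^2$.

\medskip\noindent\textbf{Part (b).} Write $U^*=U(\alpha_n,\beta^*)$, $J=J(\beta^*)$ and $\epsilon_n=\sqrt{V/n}$. We have $EU^*=0$ and $\|U^*\|\le C(1+\bar Y)$. Lemma~\ref{lem:mom} gives $\sigma_n^2\le CV$ and $E\|U^*\|^4\le CV^3$. The hypothesis $V^3/(n\sigma_n^4)\to0$ therefore implies $\epsilon_n\to0$ and $V/\sqrt n=o(\sigma_n)$.

By part (a), $\hat\beta-\beta^*=O_p(\epsilon_n)$. By \eqref{eq:unif}, $-\Pn\partial_\beta U=J+O_p(\epsilon_n)$ uniformly on the segment from $\beta^*$ to $\hat\beta$. With probability tending to one, $\hat\beta$ is thus an interior minimizer at which the Jacobian is invertible, and so $\Pn U(\hat\alpha,\hat\beta)=0$. Also by \eqref{eq:unif}, $\Pn U(\hat\alpha,\beta^*)=\Pn U^*+o_p(\sigma_n/\sqrt n)$. Integrating the Jacobian along the segment gives
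\[
\sqrt n\,J(\hat\beta-\beta^*)=\sqrt n\,\Pn U^*+O_p(V/\sqrt n)+o_p(\sigma_n)=\sqrt n\,\Pn U^*+o_p(\sigma_n).
\]
Let $y=J^{-1}x$ and $s_n^2=E(y^\top U^*)^2\ge c\|x\|^2\sigma_n^2$. Then $E(y^\top U^*)^4/(ns_n^4)\to0$. Lyapunov's theorem gives $\sqrt n\,x^\top(\hat\beta-\beta^*)/s_n\to N(0,1)$, and Chebyshev's inequality gives $\Pn(y^\top U^*)^2/s_n^2\to1$ in probability.

Finally, $\hat J$ is symmetric and $\hat y=\hat J^{-1}x=y+O_p(\epsilon_n)$. Since
\[
\|U(\hat\alpha,\hat\beta)-U^*\|\le C\big(\bar Y\|\hat\beta-\beta^*\|+\|\hat\alpha-\alpha_n\|\big)
\]
and $\Pn\bar Y^2=O_p(V)$, the empirical $L^2$ distance between $\hat y^\top U(\hat\alpha,\hat\beta)$ and $y^\top U^*$ is $O_p(V/\sqrt n)+o_p(\sigma_n)=o_p(s_n)$. Hence $\hat y^\top\hat\Sigma\hat y/s_n^2\to1$ in probability. \qed

\section{Proof of Theorem \ref{thm:rate}}

\subsection{Reduction to Binomial Thinning}

\begin{lem}\label{lem:binom}
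Let $P\in\cP_m$. There is a $\cG_t$-measurable polynomial $Q$, with nonnegative coefficients that sum to one, such that
\[
E(\zeta^{Z_t}\mid\cG_t)=Q(1-\lambda+\lambda\zeta)\quad\text{for all complex }\zeta,\qquad Q(0)=1-Y_t^* .
\]
\end{lem}

\begin{proof}
Generate the draws in Algorithm~\ref{alg:count} from independent uniform variables. For $j>t$, given $\cG_{j-1}$ and the earlier draws, $A_j'=0$ has probability $(1-p_j)\cdot q/(1-p_j)=q$. So, given $\cG_t$, the variables $A_j'$ from Step 1 are independent Bernoulli$(p)$.

Step 3 redraws only entries that are zero. Hence $A_j'\ge A_j$ for $j>t$ throughout the algorithm. By \eqref{eq:clean}, $u$ is visible if and only if $A'_{u-m+1}=\dots=A_u'=0$ and $u$ belongs to
\[
\mathcal E=\{u\in\cW_t:R^*_{u+1}=1\}.
\]
This set is fixed given $\cG_t$, and it is empty exactly when $Y_t^*=0$.

Let $\Phi_v(\zeta)$ be the generating function of the count when the scan starts at $v$ and the $A_j'$, $j\le v$, are independent Bernoulli$(p)$. If $\mathcal E$ has no element at most $v$, then $\Phi_v=1$. If $v\notin\mathcal E$, then $\Phi_v=\Phi_{v-1}$. Suppose that $v\in\mathcal E$, and inspect $A_v',A_{v-1}',\dots$ until a one is found or $m$ zeros have been seen.

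For $0\le l<m$, the first one is found at $v-l$ with probability $pq^l=(1-\lambda)\pi_l$. Then none of $v-l,\dots,v$ is visible, and the entries before $v-l$ have not been inspected. The count has generating function $\Phi_{v-l-1}$.

With probability $\lambda$, all $m$ entries are zero and $v$ is counted. The scan moves to $v-l-1$ with probability $\pi_l$. Each entry up to that index is either uninspected or redrawn, so these entries are again independent Bernoulli$(p)$. Combining the two cases,
\[
\Phi_v(\zeta)=(1-\lambda+\lambda\zeta)\sum_{l=0}^{m-1}\pi_l\,\Phi_{v-l-1}(\zeta),\qquad v\in\mathcal E.
\]
By induction, $\Phi_v(\zeta)=Q_v(1-\lambda+\lambda\zeta)$ for a polynomial $Q_v$ with nonnegative coefficients that sum to one. It satisfies $Q_v(0)=0$ if $\mathcal E$ has an element at most $v$, and $Q_v=1$ otherwise. Take $v=t+\Delta-1$.
\end{proof}

\subsection{Bias and Size of the Weighted Outcome}

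We use van der Corput's lemma \citep[Chapter VIII, Proposition 2]{stein}. For a smooth real function $\varphi$ on an interval, $|\int e^{i\varphi}|\le3/\gamma$ if $\varphi'$ is monotone and $|\varphi'|\ge\gamma$, and $|\int e^{i\varphi}|\le8/\sqrt\gamma$ if $|\varphi''|\ge\gamma$.

\begin{lem}\label{lem:osc}
Let $f$ be continuously differentiable on $\mathbb R$, with $|f(\tau)|\le\min(|\tau|,\tau^{-2})$ and $|f'(\tau)|\le\min(1,|\tau|^{-3})$. Then, for all $L\ge1$ and $K\ge0$,
\[
\Big|\int_{\mathbb R}e^{i(L\tau-2K\arctan\tau)}f(\tau)\,d\tau\Big|\le CL^{-1/2}.
\]
\end{lem}

\begin{proof}
By symmetry it suffices to treat $\tau>0$. Let $\varphi(\tau)=L\tau-2K\arctan\tau$, and consider an interval $[x,2x]$. If $4K\le L(1+x^2)$, then $\varphi'=L-2K/(1+\tau^2)$ is monotone and at least $L/2$ on it. Otherwise
\[
\varphi''=\frac{4K\tau}{(1+\tau^2)^2}\ge\frac{Lx}{16(1+x^2)}.
\]
In both cases the integral of $e^{i\varphi}$ over any subinterval has modulus at most $CL^{-1/2}(x+1/x)^{1/2}$. Integration by parts gives
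\[
\Big|\int_x^{2x}e^{i\varphi}f\Big|\le CL^{-1/2}(x+1/x)^{1/2}\min(x,x^{-2}).
\]
Sum over $x=2^r$, $r\in\mathbb Z$.
\end{proof}

\begin{lem}\label{lem:kernel}
We have $\sup_j|\phi(j)|\le Ce^{(\kappa-1)L}L^{-1/2}$ and $|E\{\phi(Z_t)\mid\cG_t\}-(1-Y_t^*)|\le Ce^{-L}L^{-1/2}$.
\end{lem}

\begin{proof}
Let $\zeta(w)=(w-1-2\kappa)/(w+1)$. On the line $w=\kappa+i(\kappa+1)\tau$ we have $\zeta(w)=-e^{-2i\arctan\tau}$. The rational function $h$ has no pole on this line, vanishes at $w=\kappa$ and is $O(|w|^{-2})$. So a constant multiple of it satisfies the conditions of Lemma~\ref{lem:osc}. That lemma, with $(\kappa+1)L$ in place of $L$, gives the first bound.

Since $\lambda\kappa=1-\lambda$, we have $1-\lambda+\lambda\zeta(w)=(w-1)/(w+1)$. By Lemma~\ref{lem:binom},
\[
E\{\phi(Z_t)\mid\cG_t\}=\frac1{2\pi i}\int_{\kappa-i\infty}^{\kappa+i\infty}Q\Big(\frac{w-1}{w+1}\Big)e^{L(w-1)}h(w)\,dw .
\]
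In the strip $0\le\Re w\le\kappa$ the integrand is $O(|w|^{-2})$. Its only singularity there is at $w=1$, where $h$ has a simple pole with residue one. Moving the contour to $\Re w=0$ gives
\[
E\{\phi(Z_t)\mid\cG_t\}=Q(0)+\frac{e^{-L}}{2\pi}\int_{\mathbb R}Q\big(-e^{-2i\arctan\tau}\big)e^{iL\tau}h(i\tau)\,d\tau .
\]
Because $h(0)=0$, Lemma~\ref{lem:osc} applies to each monomial of $Q$. The coefficients of $Q$ are nonnegative and sum to one, so the second bound follows.
\end{proof}

\subsection{Completion of the Proof}

Let $\tY_t=1-E\{\phi(Z_t)\mid H_{t+\Delta}\}$. By Lemma~\ref{lem:kernel}, the first condition in \eqref{eq:bv} holds with $b=Ce^{-L}L^{-1/2}$, and $|\tY_t|\le B:=1+Ce^{(\kappa-1)L}L^{-1/2}$.

For the second condition, write $\tY_t=E(\tY_t\mid\cG_t)+\varepsilon_t$. The first term is at most $1+b$ in absolute value. The vector $c_t\varepsilon_t$ is $\cG_{t+\Delta-1}$-measurable, has mean zero given $\cG_t$ and has second moment at most $B^2$. Hence $c_t\varepsilon_t$ and $c_s\varepsilon_s$ are orthogonal when $|t-s|\ge\Delta$. There are at most $T\min(T,2\Delta)$ other pairs. So \eqref{eq:bv} holds with
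\[
v=2(1+b)^2+2B^2\min(1,2\Delta/T)\le C(1+B^2n/N).
\]
By Lemma~\ref{lem:risk}, the root mean squared error is at most $C(b+n^{-1/2}+BN^{-1/2})$. Since $e^{\kappa L}=e^\kappa\sqrt N$, we have $BN^{-1/2}\le n^{-1/2}+Cb$. Finally, $b\le CN^{-1/(2\kappa)}\{\log(eN)\}^{-1/2}$. \qed

\section{Proof of Theorem \ref{thm:adapt}}

First let $m\in\mathcal M$. Then $P\in\cP_{m'}$ for all $m'\ge m$. By Markov's inequality, the probability that $\beta^*\notin\mathcal B_{m'}$ for some $m'\ge m$ in $\mathcal M$ is at most $(\eta/4)(1+\sum_{j\ge1}j^{-2})<\eta$. Outside this event, $\bigcap_{m'\ge m}\mathcal B_{m'}$ contains $\beta^*$, so $\hat m\le m$. Both $\check\beta$ and $\beta^*$ then lie in $\mathcal B_m\cap\mathcal B_\infty$, and $\|\check\beta-\beta^*\|\le2\min(\tau_m,\tau_\infty)$.

If $m$ is finite and $m\ge\Delta-1$, apply the case $m=\infty$ and use $r_\infty\le q^{-(m+1)/2}n^{-1/2}\le Cr_m$. \qed

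\section{Proof of Theorem \ref{thm:lower}}

We use Le Cam's two-point method. Suppose that two distributions in $\cP_m$ have values of $\beta^*$ that differ by at least $2\delta$, and that the Kullback--Leibler divergence between the laws of the two samples is at most $1/2$. By Pinsker's inequality their total variation distance is at most $1/2$, so $\delta$ is a lower bound. We also use the facts that this divergence is at most the $\chi^2$ divergence, and that neither increases under data processing.

In all constructions the sub-outcomes are the only covariates, and the latent variables are independent of the treatments. A treatment always causes an immediate event, so $\mu_{1t}=1$. We arrange that $\mu_{0t}=\theta\in[1/2,1]$ for all $t$. Then \eqref{eq:model} and Assumption~\ref{a:reg} hold with $\beta^*=-\log\theta$, and a difference in $\theta$ gives at least the same difference in $\beta^*$.

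\subsection{Parts (a) and (b)}

Let $\xi\sim\text{Bernoulli}(\theta)$, with $\theta=1/2$ or $\theta=1/2+\delta$ and $\delta\le1/4$. The $\chi^2$ divergence of the second law from the first is $4\delta^2$.

For (a), let $R_{u+1}(\bar a_u)=\max(a_u,\xi)$. Washout of length one holds and $\mu_{0t}=\theta$. Take $\delta=1/(4\sqrt n)$.

For (b), let
\[
R_{u+1}(\bar a_u)=\max\{a_u,\ \xi\,\ind(u\ge\Delta,\ a_{u-\Delta+1}=\dots=a_u=0)\}.
\]
Then $Y_{t,\Delta}(\bar A_{t-1},0,\bar0)=\xi$, so $\mu_{0t}=\theta$. An individual's data depend on $\xi$ only if the treatments contain $\Delta$ consecutive zeros, which has probability at most $\min(1,Tq^\Delta)$. The divergence between the samples is thus at most $4n\delta^2\min(1,Tq^\Delta)$. Take $\delta=r_\infty/4$.

\subsection{Two Distributions That Are Close after Thinning}

For a distribution $\nu$ on the nonnegative integers, let $\nu^{[s]}$ be the law of a Binomial$(K,s)$ variable with $K\sim\nu$. The next lemma builds on the test function of \citet{psw}.

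\begin{lem}\label{lem:pair}
For each $L\ge2$ there are distributions $\nu_+$ and $\nu_-$ with $\nu_+(0)-\nu_-(0)=e^{-L}/(2\sqrt L)$ such that, for all $s\in[0,1]$,
\[
\chi^2\big(\nu_+^{[s]}\,\|\,\nu_-^{[s]}\big)\le C\exp\{-2\kappa L+2L(s-\lambda)_+/\lambda^2\}.
\]
\end{lem}

\begin{proof}
Let $\gamma=1-1/L$ and
\[
f(z)=(1-z)\exp\Big(-L\,\frac{1+\gamma z}{1-\gamma z}\Big)=\sum_{K\ge0}f_Kz^K .
\]
The function $\exp\{-L(1+z)/(1-z)\}$ is bounded by one in the unit disc, so the squares of its Taylor coefficients sum to at most one. By the Cauchy--Schwarz inequality, $\|f\|_1:=\sum_K|f_K|\le2(1-\gamma^2)^{-1/2}\le2\sqrt L$. Also $f_0=e^{-L}$ and $\sum_Kf_K=f(1)=0$. Let $\nu_0$ be the geometric distribution on $\{0,1,\dots\}$ with mean $L/\lambda$, and set
\[
\nu_\pm(K)=\frac{\max(\pm f_K,0)}{2\sqrt L}+\Big(1-\frac{\|f\|_1}{4\sqrt L}\Big)\nu_0(K).
\]
These are probability distributions with $\nu_+-\nu_-=(f_K)_K/(2\sqrt L)$ and $\nu_-\ge\nu_0/2$.

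By data processing it suffices to treat $s\ge\lambda$. Then $\nu_0^{[s]}$ is geometric with mean in $[L,L/\lambda]$, so $\nu_0^{[s]}(j)\ge\lambda\gamma^{2j}/(2L)$. The sequence $2\sqrt L(\nu_+^{[s]}-\nu_-^{[s]})$ has generating function $G(\zeta)=f(1-s+s\zeta)=\sum_jG_j\zeta^j$, which is analytic in $|\zeta|<1/\gamma$. By Parseval's identity,
\[
\chi^2\big(\nu_+^{[s]}\,\|\,\nu_-^{[s]}\big)\le\frac1\lambda\sum_jG_j^2\gamma^{-2j}\le\frac1\lambda\sup_{|\zeta|<1/\gamma}|G(\zeta)|^2 .
\]
Let $|\zeta|<1/\gamma$, $z=1-s+s\zeta$ and $d=\gamma(1-s)$. Then $|z|\le2$ and $|\gamma z-d|<s\le1-d$. On the disc $|y-d|<1-d$ we have
\[
\Re\frac{1+y}{1-y}=\frac{1-|y|^2}{|1-y|^2}\ge\frac d{1-d}.
\]
By convexity of $d/(1-d)$,
\[
\frac d{1-d}\ge\kappa+\frac{d-(1-\lambda)}{\lambda^2}\ge\kappa-\frac{s-\lambda}{\lambda^2}-\frac1{L\lambda^2}.
\]
Therefore $|G(\zeta)|\le3\exp\{-\kappa L+L(s-\lambda)/\lambda^2+1/\lambda^2\}$.
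\end{proof}

\subsection{Part (c)}

\textbf{Step 1: a family with a constant effect.} We may assume $\Delta\ge2m$. Let
\[
w=\lfloor\Delta/2\rfloor,\qquad \ell=\Delta+w,\qquad k=\lfloor(\Delta-w)/m\rfloor\ge\Delta/(4m).
\]
For each individual draw $\Theta$ uniformly from $\{0,\dots,\ell-1\}$, and call the points of $\Theta+\ell\mathbb Z$ \emph{markers}. The period $[x,x+\ell)$ that starts at a marker $x$ has the $k$ \emph{slots} $x+w+jm$, $1\le j\le k$. Independently in each period, draw $K$ from a distribution $\nu$ and throw $K$ balls independently and uniformly into the slots. Set $R_{u+1}(\bar a_u)=1$ if and only if at least one of the following holds:
\begin{itemize}
\item $a_u=1$;
\item $u$ is a marker;
\item $u\ge m$ is a slot that contains a ball, and $a_{u-m+1}=\dots=a_u=0$.
\end{itemize}
Washout of length $m$ holds.

Let $x$ be the last marker with $x\le t$. The window $\cW_t$ contains no marker exactly when $1\le t-x\le w$. This has probability $w/\ell\in[1/4,1/3]$ for every $t$. In that case the window lies in one period and contains every slot $u$ of that period, together with $u-m+1,\dots,u$. So $Y_{t,\Delta}(\bar A_{t-1},0,\bar0)=\ind(K>0)$. It follows that
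\begin{equation}\label{eq:theta}
\mu_{0t}=1-(w/\ell)\,\nu(0)\quad\text{for all }t\le T .
\end{equation}

\noindent\textbf{Step 2: the divergence.} Extend the treatments to an independent Bernoulli$(p)$ sequence on $\mathbb Z$. Call a slot $u$ \emph{open} if $A_{u-m+1}=\dots=A_u=0$. These stretches are disjoint, so the fraction $s$ of open slots in a period is distributed as Binomial$(k,\lambda)/k$.

The observed data are a function of $\Theta$, the treatments, and the balls in the open slots of the periods that meet $[1,T+\Delta-1]$. There are at most $3(1+T/\Delta)$ such periods per individual, and at most $3N$ in the sample. Given $\Theta$ and the treatments, the periods are independent, and the number of balls in the open slots of a period has law $\nu^{[s]}$. Given this number, their positions have a law that does not depend on $\nu$.

Take $\nu=\nu_-$ under one hypothesis and $\nu=\nu_-+\epsilon(\nu_+-\nu_-)$ under the other, with $\nu_\pm$ from Lemma~\ref{lem:pair} and $0<\epsilon\le1$. Hoeffding's lemma gives $E\exp\{2L(s-\lambda)/\lambda^2\}\le\exp\{L^2/(2\lambda^4k)\}$. The Kullback--Leibler divergence between the samples is therefore at most
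\begin{equation}\label{eq:kl}
3N\epsilon^2\,E\chi^2\big(\nu_+^{[s]}\,\|\,\nu_-^{[s]}\big)\le CN\epsilon^2\exp\Big(-2\kappa L+\frac{L^2}{2\lambda^4k}\Big).
\end{equation}

\noindent\textbf{Step 3: the choice of $L$.} Put $L_0=2+(\log N)/(2\kappa)$ and $L=L_0+L_0^2/(\kappa\lambda^4k)$. If $\Delta\ge C\log(eN)$ with $C$ large enough, then $L\le2L_0$. Hence $L^2/(2\lambda^4k)\le2\kappa(L-L_0)$, and \eqref{eq:kl} is at most $CN\epsilon^2e^{-2\kappa L_0}\le C\epsilon^2$. Choose the constant $\epsilon$ so that this is at most $1/2$. By \eqref{eq:theta}, the two values of $\beta^*$ differ by at least
\[
\frac{\epsilon e^{-L}}{8\sqrt L}\ge c\,\frac{N^{-1/(2\kappa)}}{\sqrt{\log(eN)}}\exp\Big\{-C\,\frac{\log^2(eN)}\Delta\Big\}.
\]
This proves (c).

For the last assertion, let $\Delta\ge\log^2(eN)$. If also $\Delta\ge C\log(eN)$, combine (a) and (c). Otherwise $N$, and hence $n$, is bounded by a constant, and (a) suffices. \qed

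\end{document}
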